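\documentclass{article}
\usepackage{fullpage, amsmath, amsthm, amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainrestated}{Theorem 1 (restated)}

\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\adv}{\overrightarrow{\mathsf{adv}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{A Short Proof of the Weak Simulation Theorem\\
for Dynamic Boolean Data Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the one-way weak simulation theorem of Larsen,
Weinstein and Yu, the result behind their $\tilde\Omega(\lg^{1.5} n)$ cell probe
lower bounds for dynamic boolean problems. We prove the theorem for every boolean
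problem and with the original parameters. We also give complete proofs of the
resulting lower bounds for polynomial evaluation and 2D range parity.

In our protocol Alice draws a single random sample of cells, and Bob runs the query
once, consulting the sample at a set of steps fixed in advance. The analysis needs
no Chebyshev polynomials, posterior distributions or Chernoff bounds. Its one
analytic ingredient is the maximum modulus principle, applied to a product of
rotated copies of a generating function, a device known from trace reconstruction.
\end{abstract}

\section{Introduction}

The cell probe model~\cite{Yao81} charges a data structure only for its memory
accesses, so a lower bound in this model holds however the data structure is
implemented. For dynamic problems, Fredman and Saks~\cite{FS89} proved bounds of
$\Omega(\lg n/\lg\lg n)$, P\u{a}tra\c{s}cu and Demaine~\cite{PD06} reached
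$\Omega(\lg n)$, and Larsen~\cite{Lar12} reached $\Omega((\lg n/\lg\lg n)^2)$.
Larsen's argument needs answers of $\Omega(\lg n)$ bits. The first super-logarithmic
bound for \emph{boolean} problems, $\tilde\Omega(\lg^{1.5} n)$, is due to Larsen,
Weinstein and Yu~\cite{LWY17}.

Their main result is a simulation theorem. It turns a fast data structure for any
boolean problem into a one-way protocol with a small advantage over guessing, and its
proof rests on their Peak-to-Average Lemma. Larsen and Yu~\cite{LY23} later proved a
variant for use on graph problems, invoking the same lemma, and Ko~\cite{Ko25}
applied the simulation to the multiphase problem. More recently,
Ko~\cite{Ko26a,Ko26b,Ko26c} avoided the lemma by passing to a game with an additional
verification round. With an information-theoretic analysis of that game, he obtained
the higher bound $\Omega((\lg n/\lg\lg n)^2)$ for multiphase problems. That route
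does not produce a one-way protocol, and it does not cover range parity. As far as
we know, every earlier proof of the simulation theorem goes through the
Peak-to-Average Lemma and Chebyshev polynomials.

We give a direct proof, which takes about two pages and uses no result
of~\cite{LWY17}.

\subsection{Techniques}

Write $w$ for the cell size, $t_u$ for the worst case update time and $t_q$ for the
expected query time.

\paragraph{The proof of Larsen, Weinstein and Yu.}
As in the chronogram method~\cite{FS89}, the updates are split into $\ell$ epochs of
geometrically decreasing size. In the game for epoch $i$, Alice knows all updates,
while Bob knows the query and the updates outside epoch $i$. Bob can replay the
older epochs, and Alice can afford to send the few cells touched in the newer ones.
Bob then holds a memory that is correct except on the set $A$ of cells last touched
in epoch $i$. For a typical $i$, only an $O(1/\ell)$ fraction of the query's probes
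go to $A$.

Following the cell sampling method~\cite{PTW10,Lar12}, Alice sends a random $p$
fraction of $A$, where $p=(wt_u)^{-\Theta(1)}$. With probability $p^{O(t_q/\ell)}$
the sample has every cell of $A$ that the query needs. The difficulty is that Bob
cannot recognize this event, since a cell missing from the sample may or may not be
in $A$. His faulty simulations could cancel the advantage gained from the correct
ones.

In~\cite{LWY17}, Bob computes the posterior distribution of the cells on his
simulated path. When this posterior is good enough, the Peak-to-Average Lemma selects
a few cells whose contents predict the answer. A second, public sample supplies these
contents, and Bob outputs the more likely answer. The lemma itself is proved with a
low-degree approximation of AND~\cite{BCWZ99}. This is constructed as a product of
Chebyshev polynomials, whose coefficients must also be bounded.

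\subsubsection{Our Techniques}

We keep the idea of examining a few extra probes. However, we identify probes by
their \emph{position in the execution}, and choose the positions once for the whole
input distribution.

\begin{theorem}[One-way weak simulation, informal]\label{thm:main}
Suppose a dynamic boolean problem has a data structure with parameters $w,t_u,t_q$ on
$n$ random updates. Then for some epoch $i$, of $n_i$ updates, Alice can send
$n_i/(wt_u)^{\Theta(1)}$ bits after which Bob answers the query with advantage
$\frac12\cdot 2^{-O(t_q\lg^2(wt_u)/\sqrt{\lg n})}$ over guessing.
\end{theorem}

\paragraph{Overview of the proof and the Correlation Lemma.}
Say the query makes $k$ probes. Some fixed set $J$ of $O(k/\ell)$ steps is, with
probability $2^{-\tilde O(k/\ell)}$, exactly the set of steps at which the query
probes $A$. Consider the \emph{hybrid run}, which reads the true memory at the steps
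in $J$ and Bob's memory at all other steps. Let $H$ be the set of steps at which it
probes $A$, and let $\sigma=\pm1$ record whether its answer is right.

If $H=J$, the hybrid run is the true one. Bob cannot test this, because a sample of
$A$ never certifies that a probe \emph{misses} $A$. It can certify that a probe
\emph{hits} $A$, so he can confirm that $Y\subseteq H$ for a small set $Y$, with
probability about $p^{|Y|}$. The following lemma, applied to $H\setminus J$, shows
that one such test is correlated with $\sigma$.

\begin{lemma}[Correlation Lemma]\label{lem:corr}
Let $H$ be a random subset of $[k]$ and let $\sigma\in[-1,1]$ be a random variable on
the same probability space, with $|\E[\sigma\one_{H=\emptyset}]|\ge\eps>0$. For an
integer $L\ge1$, put $D=L\lg(1/\eps)+10k/L$. Then there is a set $Y\subseteq[k]$ with
\[
|Y|\le D\qquad\text{and}\qquad \bigl|\E[\sigma\one_{Y\subseteq H}]\bigr|\ge 2^{-D}.
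\]
\end{lemma}

The proof is a few lines long. The polynomial $\E[\sigma z^{|H|}]$ is not small at
$0$, so it is not small at some point of the unit circle near $1$. Expanding it
around $1$ produces the set $Y$.

\paragraph{Sources of the ideas.}
The step from $0$ to a point near $1$ is the argument of Nazarov and
Peres~\cite[Lemma~3.1]{NP16} for a simple form of a theorem of Borwein and
Erd\'elyi~\cite{BE97}. Complex analysis of such generating functions is also the
established way to recover a point mass from partly erased
samples~\cite{MS13,DOS17,PSW17}. Treating Bob's memory as a guess that is wrong at
few steps is reminiscent of a quantum query bound of Lin and Lin~\cite{LL16}. The
epoch games, the hard distributions, the meta queries and the use of high moments all
come from~\cite{LWY17}. Our contribution is the fixed-step protocol, together with the
observation that the argument of~\cite{NP16} suffices to analyze it.

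\subsection{Applications: The Lower Bounds}

\paragraph{Polynomial Evaluation.}
Here one maintains a polynomial $P$ of degree at most $n\le 2^{d/4}$ over $GF(2^d)$,
initially zero. An update adds a field element to one coefficient. A query $y$ asks
for the last bit of $P(y)$, under any fixed bijection between $GF(2^d)$ and
$\{0,1\}^d$. We recover the bound of~\cite{LWY17}.

\begin{theorem}\label{thm:poly}
Every data structure for this problem satisfies
\[
t_q=\Omega\left(\min\left\{\frac{d\sqrt{\lg n}}{\lg^2(wt_u)},\
\frac{\sqrt n}{(wt_u)^{O(1)}}\right\}\right).
\]
\end{theorem}

\paragraph{Parity Searching in Butterfly Graphs.}
This problem, defined in Section~\ref{sec:butterfly}, was introduced in~\cite{LWY17}
as a dynamic relative of P\u{a}tra\c{s}cu's Butterfly reachability
problem~\cite{Pat11}.

\begin{theorem}\label{thm:butterfly}
Every data structure for parity searching in Butterfly graphs of degree $B=(wt_u)^8$,
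with $n$ edges in total, satisfies $t_q=\Omega(\lg^{3/2}n/\lg^2(wt_u))$.
\end{theorem}

\paragraph{2D Range Counting.}
In 2D range parity, up to $n$ points are inserted into an $n\times n$ grid. A query is
a grid point, and asks for the parity of the number of inserted points it dominates.

\begin{corollary}\label{cor:range}
Every data structure for 2D range parity, and hence for 2D range counting, satisfies
$t_q=\Omega(\lg^{3/2}n/\lg^2(wt_u))$.
\end{corollary}

The 2017 version of~\cite{LWY17} has $\lg^3(wt_u)$ in the denominators of the last
two bounds. The saving comes from a different choice of moment. The same paper reduces
the Butterfly problem to range selection and range median. Those reductions do not
depend on how Theorem~\ref{thm:butterfly} is proved, and we do not repeat them.

\section{Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:sim} contains the entire
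proof of Theorem~\ref{thm:main}. Sections~\ref{sec:poly}--\ref{sec:red} derive the
lower bounds. Appendix~\ref{app:pta}, which is not used elsewhere, deduces the
Peak-to-Average Lemma from Lemma~\ref{lem:corr}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. For real $k$, we write $[k]$ for the set of positive integers
that are at most $k$.

\paragraph{The dynamic cell probe model.}
Memory is an array of $w$-bit cells with $w$-bit addresses, where $w=\Omega(\lg n)$.
An update probes at most $t_u$ cells. A query adaptively reads cells and returns the
correct answer. Its expected number of probes, over the random updates and a random
query, is at most $t_q$. If the data structure is randomized, we fix its coins so that
this expectation does not increase. We assume that $t_u,t_q\ge1$, and that $n$, and
hence $w$, exceeds a suitable constant.

We write answers as $\pm1$ and view each query as a \emph{decision tree} $\cT$ that
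never probes a cell twice. The tree is extended arbitrarily to contents that never
occur, so that its output $\cT(M)$ is defined for every memory state $M$.

\subsection{One-way protocols and epoch games}

\begin{definition}[Epoch games]
Let $\cP$ be a dynamic boolean problem. Random updates $\cU=(U_\ell,\dots,U_1)$ are
performed in this order and followed by a random query $q$. Epoch $U_i$ consists of
$n_i$ updates. In the game $G^i_\cP$, Alice is given $\cU$, and Bob is given $q$ and
all $U_j$ with $j\ne i$. Bob must output the answer to $q$.
\end{definition}

\begin{definition}[One-way protocols]
In a protocol of cost $\mu$, the players share random coins, Alice sends a string of a
fixed length at most $\mu$, and Bob outputs $\pm1$. The \emph{bias} is
$\Pr[\text{right}]-\Pr[\text{wrong}]$, and the \emph{advantage} is half the bias. The
best advantage at cost $\mu$ is denoted $\adv(G^i_\cP,\cU,\mu)$.
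\end{definition}

Let $A_j$ be the set of cells probed in epoch $j$ and by no later update, with
$A_0=\emptyset$. These sets are disjoint, and $|A_j|\le n_jt_u$. To \emph{send a cell}
is to send its address and its content in the final memory $M$. A list of at most $m$
cells fits in $3wm$ bits, including flags for unused slots.

\section{One-Way Weak Simulation of Dynamic Data Structures}\label{sec:sim}

\begin{mainrestated}
Let $a>1$ be a constant and let $\beta=(wt_u)^{\Theta(1)}$ satisfy
$\beta\ge(wt_u)^a$. Let $\cP$ be a dynamic boolean problem with $n$ random updates in
$\ell$ epochs of sizes $n_i=\beta^i$. Suppose $\cP$ has a data structure with
$t_q(wt_u)^{a+1}\le n^{1/2}$. Then for some $i\in[\ell/2,\ell]$,
\[
\adv\Bigl(G^i_\cP,\ \cU,\ \frac{n_i}{(wt_u)^{a-1}}\Bigr)
\ \ge\ \tfrac12\,(wt_u)^{-O\left(t_q\sqrt{\lg(2\ell)/\ell}\right)}
\ \ge\ \tfrac12\cdot 2^{-O\left(t_q\lg^2(wt_u)/\sqrt{\lg n}\right)} .
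\]
\end{mainrestated}

The last expression is the bound of~\cite{LWY17}, with the factor $\frac12$ written
out because no advantage exceeds $\frac12$. The second inequality follows from
\begin{equation}\label{eq:ell}
\ell=\Theta\bigl(\lg n/\lg(wt_u)\bigr)\qquad\text{and}\qquad
\lg(2\ell)=O(\lg\lg n)=O(\lg(wt_u)).
\end{equation}
The first follows from a statement that does not mention epochs.

\begin{lemma}[Simulation from a stale memory]\label{lem:stale}
Let $(M,A,M',\cT)$ have any joint distribution in which $\cT$ is a decision tree, $A$
is a set of at most $s$ cells, and the memories $M$ and $M'$ agree outside $A$. Alice
knows $(M,A)$ and Bob knows $(M',\cT)$. Suppose that on $M$ the tree makes in
expectation at most $T$ probes in total and at most $T/h$ probes to $A$, where
$h\ge1$. Let $m$ be an integer with $0<8T\le m\le s$. Then Alice can send at most $m$
cells so that Bob computes $\cT(M)$ with bias at least
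\[
(m/2s)^{O\left(T\sqrt{\lg(2h)/h}\right)} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at least $\ell/2$ integers $i$ in $[\ell/2,\ell]$, and a cell lies in
$A_i\cup A_{i-1}$ for at most two of them. Fix one for which the query makes in
expectation at most $4t_q/\ell$ probes to $A:=A_i\cup A_{i-1}$. Put
$\mu=n_i/(wt_u)^{a-1}$.

Alice first sends the cells of all $A_j$ with $j\le i-2$. This takes at most
$3w\cdot2\beta^{i-2}t_u\le6\mu/\beta\le\mu/2$ bits. Bob replays
$U_\ell,\dots,U_{i+1}$ and overwrites the cells he received. The resulting memory
$M'$ agrees with $M$ outside $A$.

The players now apply Lemma~\ref{lem:stale} to the tree of Bob's query, with
\[
T=t_q,\qquad h=\max\{1,\ell/4\},\qquad s=2n_it_u,\qquad m=\lfloor\mu/6w\rfloor .
\]
This takes at most $\mu/2$ further bits. Since $n_i\ge\beta^{\ell/2}\ge\sqrt{n/2}$ and
$\sqrt n\ge100\,t_q(wt_u)^a$, we have $8T\le m\le s$. Finally $2s/m=O((wt_u)^a)$, so
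the bias is as claimed.
\end{proof}

We merged two epochs only to keep a constant factor out of the message length. For a
prescribed epoch $i$ that receives at most $2t_q/\ell$ probes in expectation and has
$n_i\ge t_q(wt_u)^{a+1}$, take $A=A_i$ and send all $A_j$ with $j<i$. This gives the
same advantage at cost $O(\mu)$, which is the single-epoch variant proved
in~\cite{LWY17}.

\subsection{The Protocol: Proof of Lemma~\ref{lem:stale}}

Put $k=4T$ and $p=m/2s\le1/2$. The \emph{true run} is the execution of $\cT$ on $M$,
and the $j$-th probe of a run is its \emph{step} $j$.

If $k<h$, Bob just outputs $\cT(M')$, which is correct whenever the true run avoids
$A$. As $T/h<1/4$, his bias is at least $1-2T/h\ge2^{-4T/h}\ge p^{k/h}$, which is
enough. So assume $k\ge h$.

\paragraph{The set $J$.}
By Markov's inequality, with probability at least $1/2$ the true run makes at most $k$
probes, and at most $k/h$ of them to $A$. The number of subsets of $[k]$ of size at
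most $k/h$ is at most $\sum_{J\subseteq[k]}h^{k/h-|J|}\le(eh)^{k/h}$. Hence there is a
fixed $J\subseteq[k]$ with $|J|\le k/h$ for which the event
\[
\cE:\quad\text{the true run makes at most $k$ probes, and probes $A$ exactly at the
steps in $J$}
\]
has probability at least $\frac12(eh)^{-k/h}\ge(6h)^{-k/h}=:\eps$.

\paragraph{The set $Y$.}
The \emph{hybrid run} executes $\cT$, reading from $M$ at the steps in $J$ and from
$M'$ at all other steps. It is cut off if it needs more than $k$ probes. Let
$H\subseteq[k]$ be the set of steps at which it probes $A$. Put $\sigma=0$ if the run
is cut off or $J\not\subseteq H$. Otherwise put $\sigma=1$ if its output is $\cT(M)$,
and $\sigma=-1$ if not.

Within the first $k$ steps, the hybrid run and the true run coincide until they probe
$A$ at a step outside $J$. Therefore
$\sigma\one_{H\setminus J=\emptyset}=\one_\cE$, and this has expectation at least
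$\eps$. Apply Lemma~\ref{lem:corr} to $\sigma$ and $H\setminus J$ with
$L=\lceil\sqrt{h/\lg(2h)}\rceil$, so that
\[
D=L\cdot\frac kh\lg(6h)+\frac{10k}{L}=O\Bigl(T\sqrt{\lg(2h)/h}\Bigr).
\]
We obtain a fixed set $Y$, necessarily disjoint from $J$, such that
\[
|Y|\le D\qquad\text{and}\qquad
b:=\E[\sigma\one_{Y\subseteq H}]\ \text{ satisfies }\ |b|\ge2^{-D}.
\]
The sets $J,Y$ and the number $b$ depend only on the input distribution, so they can
be built into the protocol.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Encoding.} Alice pads $A$ with dummy elements to size exactly $s$, draws a
uniformly random $m$-element subset $C$, and sends the real cells in $C$.

\medskip
\textbf{Decoding.} Bob carries out the hybrid run. At every step in $J\cup Y$ he
requires the probed cell to be in $C$; at the steps in $J$ this also gives him its
content. If a requirement fails, a step in $J\cup Y$ is never reached, or the run is
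cut off, he outputs a fair coin. Otherwise he outputs the run's answer times the sign
of $b$.
\end{minipage}}
\end{center}

\paragraph{Analysis.}
Fix the inputs. They determine the hybrid run, which does not depend on $C$. Bob avoids
the coin exactly when $\sigma\ne0$, $Y\subseteq H$, and $C$ contains the
$j:=|J\cup Y|$ cells probed at the steps in $J\cup Y$. Given the first two conditions,
these are distinct cells of $A$, so the third has probability
\[
\rho=\prod_{u=0}^{j-1}\frac{m-u}{s-u}\ \ge\ p^{\,j},
\]
because $j\le k\le m/2$. The number $\rho$ is the same for all inputs. Averaging over
the inputs, Bob's bias is exactly $\rho\,|b|$, and
\[
\rho\,|b|\ \ge\ p^{\,k/h+D}\,2^{-D}\ \ge\ p^{\,k/h+2D}
\ =\ p^{\,O\left(T\sqrt{\lg(2h)/h}\right)} .
\]
This proves Lemma~\ref{lem:stale}. \qed

\subsection{Proof of the Correlation Lemma}

The polynomial $F(z)=\E[\sigma z^{|H|}]$ satisfies $|F(0)|\ge\eps$, and $|F(z)|\le1$
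on the unit circle. Let $\omega$ be a primitive $L$-th root of unity. The product
$\prod_{j=0}^{L-1}F(\omega^jz)$ has modulus at least $\eps^L$ at $z=0$. By the maximum
modulus principle, the same holds at some $z_0$ on the unit circle. There every factor
has modulus at most $1$, so every factor has modulus at least $\eps^L$. The points
$\omega^jz_0$ are equally spaced on the circle, so one of them, call it $z$, satisfies
\[
|z-1|\le\pi/L\qquad\text{and}\qquad|F(z)|\ge\eps^L .
\]
Write $b_Y=\E[\sigma\one_{Y\subseteq H}]$ and $\gamma=\max_Y2^{-|Y|}|b_Y|$. Since
$z^{|H|}=\sum_{Y\subseteq H}(z-1)^{|Y|}$,
\[
\eps^L\ \le\ \Bigl|\sum_{Y\subseteq[k]}b_Y(z-1)^{|Y|}\Bigr|
\ \le\ \gamma\sum_{Y\subseteq[k]}(2\pi/L)^{|Y|}
\ \le\ \gamma\,e^{2\pi k/L}\ \le\ \gamma\,2^{10k/L}.
\]
Thus $\gamma\ge2^{-D}$. A set $Y$ attaining $\gamma$ has $1\ge|b_Y|\ge2^{|Y|-D}$, which
gives both conclusions. \qed

\medskip
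The proof of Theorem~\ref{thm:main} is now complete.

\section{Boolean Polynomial Evaluation}\label{sec:poly}

We may assume $t_q(wt_u)^5\le\sqrt n$, since otherwise Theorem~\ref{thm:poly} holds by
its second term. Let $\beta=(wt_u)^2$, and let $\ell$ be maximal with
$n':=\sum_{i=1}^{\ell}\beta^i\le n$. Epoch $i$ adds independent uniform field elements
to the lowest $n_i=\beta^i$ coefficients. The query is a uniform field element.

\begin{lemma}\label{lem:polyadv}
For every $i$, a protocol of cost $n_i$ for $G^i_\cP$ has bias at most
$4\cdot2^{-3d/8}$.
\end{lemma}

Since $n'\ge n/2\beta$, we have $t_q(wt_u)^3\le\sqrt{n'}$ and $\lg n'=\Theta(\lg n)$.
So Theorem~\ref{thm:main} applies with $a=2$. Together with Lemma~\ref{lem:polyadv} it
gives $t_q\lg^2(wt_u)/\sqrt{\lg n}=\Omega(d)$, proving Theorem~\ref{thm:poly}.

\subsection{Low Advantage on Epochs}

We put the moment argument in a form that serves both applications.

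\begin{lemma}\label{lem:moment}
Let Alice's input $X$ and Bob's input $q$ be independent, and let $f(X,q)\in\{\pm1\}$.
If a protocol of cost $\mu$ computes $f$ with bias $\delta\ge0$, then for every even
$r\ge2$,
\[
\delta^r\ \le\ 2^\mu\E_{q_1,\dots,q_r}\Bigl|\E_X\prod_{j=1}^rf(X,q_j)\Bigr|,
\]
where $q_1,\dots,q_r$ are independent copies of $q$.
\end{lemma}

\begin{proof}
Fix the coins without decreasing the bias. Let $g(u,q)$ be Bob's output on message $u$,
and put $\Phi_u(X)=\E_q[g(u,q)f(X,q)]$. If $u(X)$ is Alice's message, then by Jensen's
inequality
\[
\delta^r\ \le\ \E_X\bigl[\Phi_{u(X)}(X)^r\bigr]\ \le\ \sum_u\E_X\bigl[\Phi_u(X)^r\bigr]
\ =\ \sum_u\E_{q_1,\dots,q_r}\Bigl[\prod_jg(u,q_j)\cdot\E_X\prod_jf(X,q_j)\Bigr].
\]
There are at most $2^\mu$ messages, and $|g|=1$.
\end{proof}

Call a sequence \emph{even} if every value occurs in it an even number of times. Over
an alphabet of size $K$ there are at most $(rK)^{r/2}$ even sequences of length $r$:
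pair up the positions in one of at most $r^{r/2}$ ways, and choose a value for each
pair.

\begin{proof}[Proof of Lemma~\ref{lem:polyadv}]
Fix the other epochs without decreasing the bias, and let $X=U_i$. Let $r$ be the even
number in $\{n_i-1,n_i\}$, so that $n_i/2\le r\le2^{d/4}$. Epoch $i$ adds a uniform
polynomial of degree less than $n_i$, so the answers to any $r$ distinct queries are
independent uniform signs. Hence $\E_X\prod_jf(X,q_j)=0$ unless $(q_1,\dots,q_r)$ is
even, which has probability at most $(r/2^d)^{r/2}\le2^{-3dr/8}$.
Lemma~\ref{lem:moment} gives $\delta^r\le2^{2r}2^{-3dr/8}$.
\end{proof}

\section{Lower Bound for Parity Searching in Butterfly Graphs}\label{sec:butterfly}

\subsection{The Problem}

We describe the problem in terms of strings over an alphabet $\Sigma$ of size $B$. The
Butterfly graph of depth $i$ has levels $0,\dots,i$. The vertices on level $j$ are the
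pairs of strings $(u,v)$ with $|u|=i-j$ and $|v|=j$. For all strings $u,v$ with
$|u|+|v|=i-1$ and all symbols $c,c'$, there is an edge from $(uc,v)$ to $(u,vc')$. We
name this edge $\langle uc,vc'\rangle$. The graph has $n_i=iB^{i+1}$ edges.

The data structure maintains one bit for each edge of the graphs of depths
$1,\dots,\ell$. The bits are initially $0$, and an update sets one bit that has not been
set before. A query is a pair $(x,y)\in\Sigma^\ell\times\Sigma^\ell$. It asks for the
XOR of the bits of all edges $\langle u,v\rangle$ such that $u$ is a prefix of $x$ and
$v$ is a prefix of $y$. In the graph of depth $i$, these edges form the unique path from
the source $(x_1\cdots x_i,\emptyset)$ to the sink $(\emptyset,y_1\cdots y_i)$.

Here $n=\sum_in_i$ and $B=(wt_u)^8$, so \eqref{eq:ell} holds.

\subsection{The Lower Bound}

\paragraph{Hard Distribution.}
Epoch $i$ gives independent uniform bits to the edges of the graph of depth $i$, and the
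query is uniform. We may assume $t_q\le\lg^2n$, and hence $8t_q\le w^3$. Fix
$i\in[\ell/2,\ell]$ such that a query makes in expectation at most $2t_q/\ell$ probes
to $A_i$, and put $N=B^i$.

\subsubsection{Meta Queries}

For each of the $iB^{i-1}$ pairs $(u,v)$ with $|u|+|v|=i-1$, draw an independent uniform
permutation $\pi_{u,v}$ of $\Sigma$, and \emph{select} the $B$ edges
$\langle uc,v\pi_{u,v}(c)\rangle$ with $c\in\Sigma$. The selected edges match each level
perfectly to the next, so they form $N$ disjoint source-sink paths. For each path,
extend the strings naming its source and its sink to length $\ell$ with uniform
symbols. The resulting $N$ queries form a \emph{meta query}, whose answer is the XOR of
their answers. Let $G^*$ be the game for epoch $i$ in which Bob is given a meta query.

\begin{lemma}\label{lem:butadv}
A protocol of cost $4iN\sqrt B$ for $G^*$ has bias at most $(wt_u)^{-iN/2}$.
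\end{lemma}

We first deduce Theorem~\ref{thm:butterfly}. The path from a given source consults a
different permutation on each level, so it ends at a uniform sink. A uniformly chosen
member of a meta query is therefore a uniform query. Let $\cT$ run all $N$ queries,
skipping repeated probes. In expectation it makes at most $Nt_q$ probes, and at most
$2Nt_q/\ell$ probes to $A_i$.

Alice sends the cells of all $A_j$ with $j<i$, of which there are at most $2iNt_u$. Bob
replays the older epochs and overwrites these cells, obtaining a memory that is correct
outside $A_i$. They then apply Lemma~\ref{lem:stale} with
\[
A=A_i,\qquad T=Nt_q,\qquad h=\max\{1,\ell/2\},\qquad s=iNBt_u,\qquad m=Nw^3 .
\]
We have $8T\le m\le s$, and $2s/m=(wt_u)^{O(1)}$ because $i\le\lg n=O(w)$. The total
cost is at most $3w(2iNt_u+Nw^3)\le4iN\sqrt B$. So Lemma~\ref{lem:butadv} gives
\[
(wt_u)^{-O\left(Nt_q\sqrt{\lg(2\ell)/\ell}\right)}\ \le\ (wt_u)^{-iN/2}.
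\]
As $i\ge\ell/2$, this means $t_q=\Omega(\ell^{3/2}/\sqrt{\lg(2\ell)})$.
Theorem~\ref{thm:butterfly} now follows from~\eqref{eq:ell}.

\subsubsection{Low Advantage on Epochs}

\begin{proof}[Proof of Lemma~\ref{lem:butadv}]
Fix the other epochs without decreasing the bias, and let $X=U_i$. Up to a term that does
not depend on $X$, the answer to a meta query is the XOR of the bits of its selected
edges. Take $r=2\sqrt B$ independent meta queries. Then $\E_X\prod_jf(X,q_j)=0$ unless
every edge is selected an even number of times.

Consider one pair $(u,v)$, and let $\pi^1,\dots,\pi^r$ be its permutations in the $r$
meta queries. Its edges are all selected an even number of times exactly when the
sequence $(\pi^1(c),\dots,\pi^r(c))$ is even for each of the $B$ symbols $c$. Since
$B!\ge(B/e)^B$ and $B$ is large, this has probability at most
\[
\frac{(rB)^{rB/2}}{(B!)^r}\ \le\ \Bigl(\frac{e^2r}{B}\Bigr)^{rB/2}\ \le\ B^{-rB/8}.
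\]
The $iB^{i-1}$ pairs are independent, so all of them pass this test with probability at
most $B^{-riN/8}$. The cost of the protocol is $2riN$, and Lemma~\ref{lem:moment} gives
\[
\delta\ \le\ 2^{2iN}B^{-iN/8}\ =\ \bigl(4/(wt_u)\bigr)^{iN}\ \le\ (wt_u)^{-iN/2}.\qedhere
\]
\end{proof}

\section{Reduction to 2D Range Parity}\label{sec:red}

Read strings as numbers in base $B$, with the most significant digit first. The queries
that use an edge $\langle u,v\rangle$ then form a rectangle $[x_1,x_2)\times[y_1,y_2)$.
Among the four corners of this rectangle, a point $(x,y)$ dominates exactly
\[
(\one_{x\ge x_1}+\one_{x\ge x_2})(\one_{y\ge y_1}+\one_{y\ge y_2}),
\]
which is odd if and only if the point lies in the rectangle. So whenever the bit of an
edge is set to $1$ we insert its four corners, and one range parity query answers a
Butterfly query.

Corners of different rectangles may coincide. To separate them, number all the corners
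$0,\dots,K-1$, where $K\le8\ell B^{\ell+1}\le B^{3\ell}$. Multiply all coordinates by
$K$, shift corner $j$ by $(j,j)$, and shift every query by $(K-1,K-1)$. This preserves
dominance and keeps the coordinates below $B^{5\ell}$.

Given a range parity structure with update time $t_u$, take $B=(4wt_u)^8$ and
$\ell=\lfloor\frac15\log_Bn\rfloor$. If $\ell=0$, Corollary~\ref{cor:range} is trivial.
Otherwise we obtain a structure for Butterfly graphs with $n^{\Theta(1)}$ edges, update
time $4t_u$ and query time $t_q$, and Theorem~\ref{thm:butterfly} gives the corollary.
\qed

\appendix

\section{The Peak-to-Average Lemma as a Corollary}\label{app:pta}

Since other papers invoke the Peak-to-Average Lemma of~\cite{LWY17}, we record that it
follows from Lemma~\ref{lem:corr}.

\begin{corollary}
Let $f:\Sigma^k\to\mathbb{R}$ satisfy $\sum_x|f(x)|\le1$ and $|f(x^*)|\ge\eps$ for some
$x^*$, where $2^{-O(k)}\le\eps\le1$. Then there are $D=O(\sqrt{k\lg(1/\eps)})$ and
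$Y\subseteq[k]$ with $|Y|\le D$ such that
\[
\sum_{y\in\Sigma^Y}\Bigl|\sum_{x|_Y=y}f(x)\Bigr|\ \ge\ 2^{-D}.
\]
\end{corollary}

\begin{proof}
If $\eps=1$, take $Y=\emptyset$. Otherwise, draw each $x$ with probability $|f(x)|$, let
$\sigma$ be the sign of $f(x)$, and let $H=\{j:x_j\ne x_j^*\}$. With the remaining
probability put $\sigma=0$ and $H=\emptyset$. Then $\E[\sigma\one_{H=\emptyset}]=f(x^*)$.
Apply Lemma~\ref{lem:corr} with $L=\lceil\sqrt{k/\lg(1/\eps)}\rceil$, which gives
$D\le11\sqrt{k\lg(1/\eps)}+\lg(1/\eps)$. Whether $Y\subseteq H$ depends only on $x|_Y$,
so the displayed sum is at least $|\E[\sigma\one_{Y\subseteq H}]|\ge2^{-D}$.
\end{proof}

\end{document}
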